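\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}

\title{A Short Proof of the Global Newtonian Limit\\
for the Relativistic Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strain proved that mild solutions of the relativistic Boltzmann equation near
vacuum exist globally, uniformly in the speed of light $c\ge1$, and converge to
a Newtonian solution on every interval $[0,T]$ at the rate $1/c^{2-\epsilon}$.
We give a short and self-contained proof. The relativistic solution is compared
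with small Galilean transforms of the Newtonian one, and the distance is averaged
over these transforms. The average satisfies a closed Gronwall inequality, so no
regularity has to be propagated for either equation. The argument gives the
slightly better rate $c^{-2}e^{A\sqrt{\log c}}$ and needs no continuity of the
collision kernel.
\end{abstract}

\section{Introduction}

A dilute gas of relativistic particles of unit mass is described by a density
$f_c(t,x,p)$, with $x,p\in\R^N$ and $N\ge2$, which solves
\begin{equation}\label{RB}
\partial_t f_c+\hat p\cdot\nabla_x f_c=\Q_c(f_c,f_c).
\end{equation}
Here $c\ge1$ is the speed of light, and for a cross section $\sigma_c$ the
collision operator is
$$
\Q_c(f_1,f_2)=\int_{\R^N\times\Sph} v_c\,\sigma_c\,
[f_1(p')f_2(q')-f_1(p)f_2(q)]\,d\omega\,dq .
$$
Formally, letting $c\to\infty$ gives the Newtonian Boltzmann equation
\begin{equation}\label{NB}
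\partial_t f+p\cdot\nabla_x f=\Q_\infty(f,f)
=\int_{\R^N\times\Sph} v_\infty\,\sigma_\infty\,
[f(\bar p')f(\bar q')-f(p)f(q)]\,d\omega\,dq .
\end{equation}
Our purpose is to justify this limit by a short argument. The symbols are
explained in Section \ref{sec:not}.

\subsection{History}
In 1984, Illner and Shinbrot \cite{IS} constructed global solutions of \eqref{NB}
near vacuum, building on the iteration of Kaniel and Shinbrot \cite{KS}. In 2006,
Glassey \cite{G} obtained a relativistic counterpart for a class of cross
sections. A recent near vacuum theory at $c=1$ is due to Hu, Liu, Peng and Zhou
\cite{HLPZ}.

In 2004, Calogero \cite{C} justified the Newtonian limit for a constant cross
section, on a torus and for short times. In 2010, Strain \cite{S} proved the two
theorems with which we are concerned: global existence near vacuum uniformly in
$c$, and convergence with a rate on arbitrary time intervals. In 2024, Cao,
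Ouyang, Wang and Xiao \cite{COWX} obtained limits for all times near equilibrium
on a torus. Their $L^1_pL^\infty_x$ result follows the method of \cite{C,S}, and
their $L^\infty$ result rests on $W^{1,\infty}$ bounds for the limit. Each of
these convergence proofs first establishes some regularity of the Newtonian
solution and then compares the two equations. We will not need the first step.

\subsection{Notation}\label{sec:not}
We put $p_0=\sqrt{c^2+|p|^2}$ and $\hat p=cp/p_0$. For a pair
$z=(p,q)\in\R^{2N}$ we write
$$
P=p+q,\qquad E=p_0+q_0,\qquad
g^2=|p-q|^2-(p_0-q_0)^2=2(p_0q_0-p\cdot q-c^2),
$$
and $s=E^2-|P|^2=g^2+4c^2$. The post-collisional pairs are $z'=(p',q')$ and
$\bar z'=(\bar p',\bar q')$. They satisfy
\begin{equation}\label{cons}
p'+q'=\bar p'+\bar q'=P,\qquad p_0'+q_0'=E,\qquad |\bar z'|=|z| .
\end{equation}
With $K_2$ the modified Bessel function, the two Maxwellians are
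$$
J(p)=\frac{e^{-cp_0}}{2(2\pi)^{(N-1)/2}cK_2(c^2)},\qquad
\mu(p)=(2\pi)^{-N/2}e^{-|p|^2/2}.
$$
The Newtonian cross section $\sigma_\infty$ is a function of $(p-q,\omega)$. This
includes the usual form $\sigma_\infty(|p-q|,\theta)$, with $\theta$ the
scattering angle, which is the one used in \cite{S}. We allow $\sigma_c$ to depend
on all of $(t,x,p,q,\omega)$. There are two standard ways to parametrize
collisions, and we treat both.

\subsection*{Glassey--Strauss Representation}
As in \cite{GS}, with $\Gamma=E^2-(\omega\cdot P)^2\ge s$,
\begin{equation}\label{GSrep}
\begin{aligned}
v_c&=\frac{sE^2}{\Gamma^2}\,|\omega\cdot(\hat p-\hat q)|,
&p'&=p+\frac{2E\,\omega\cdot(p_0q-q_0p)}{\Gamma}\,\omega,\\
v_\infty&=|\omega\cdot(p-q)|,
&\bar p'&=p+(\omega\cdot(q-p))\,\omega .
\end{aligned}
\end{equation}

\subsection*{Center-of-Momentum Representation}
As in \cite{dG,S},
\begin{equation}\label{CMrep}
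\begin{aligned}
v_c&=\frac{c\,g\sqrt s}{4p_0q_0},
&p'&=\frac P2+\frac g2\Big(\omega+\frac{(P\cdot\omega)P}{\sqrt s\,(E+\sqrt s)}\Big),\\
v_\infty&=\frac{|p-q|}2,
&\bar p'&=\frac P2+\frac{|p-q|}2\,\omega .
\end{aligned}
\end{equation}

\section{Statement of the Main Results}

All functions are Borel measurable. We call $f_c$ a mild solution of \eqref{RB} if
\begin{equation}\label{mild}
f_c^\#(t,x,p)=f_{0,c}(x,p)+\int_0^t\Q_c(f_c,f_c)^\#(\tau,x,p)\,d\tau,
\end{equation}
where $f_c^\#(t,x,p)=f_c(t,x+t\hat p,p)$. A mild solution $f$ of \eqref{NB}, with
data $f_0$, is defined in the same way, with $p$ in place of $\hat p$. The letter
$A$ stands for positive constants which may depend on the fixed parameters of a
statement, but not on $c$.

For the existence theorem fix $\alpha,\beta>0$ and set
$$
\rho_c(x,p)=e^{-\alpha p_0|x|^2/c}J^\beta(p),\qquad
\|f_c^\#\|_c=\sup_{t,x,p}\frac{|f_c^\#(t,x,p)|}{\rho_c(x,p)} .
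$$

\medskip
\noindent{\bf Hypothesis on the cross section for existence:}
{\it In the representation \eqref{CMrep}, we have
$0\le\sigma_c\le\sigma_1(1+g^{-\gamma})$ with $0\le\gamma<N$. Moreover, for some
$B>0$ and $0\le a<1$, $\sigma_c$ vanishes outside the set
\begin{equation}\label{cut}
\B_c=\Big\{t^2\kappa\ge-B-a\,\frac{q_0}{c}|x-t\hat q|^2\Big\},\qquad
\kappa=c^3\Big(\frac1{p_0}+\frac1{q_0}-\frac1{p_0'}-\frac1{q_0'}\Big).
\end{equation}}

\begin{theorem}[Uniform Existence]\label{thm:ex}
Under this hypothesis there is $b_0>0$, independent of $c\ge1$, with the following
property. If $0\le f_{0,c}\le b\rho_c$ and $b\le b_0$, then \eqref{mild} has a
global solution with $0\le f_c^\#\le2b\rho_c$. It is the only solution for which
$\|f_c^\#\|_c$ is finite.
\end{theorem}

The main theorem is independent of this hypothesis and requires no smallness. We
write $|\cdot|_\infty$ for the norm of $L^\infty(\R^N_x)$, and
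$$
\|F\|=\|F\|_{L^1_pL^\infty_x}=\int_{\R^N}|F(\cdot,p)|_\infty\,dp .
$$

\begin{theorem}[Newtonian Limit]\label{thm:lim}
Fix $T,\beta>0$, $k\in(0,2]$, and either representation. Let $f_c$, for $c\ge1$,
and $f$ be mild solutions of \eqref{RB} and \eqref{NB} on $[0,T]$. Assume on this
interval, with $m,n\ge0$ and all constants independent of $c$, that
\begin{gather}
|f_c|\le b_2J^\beta(p),\qquad |f|\le b_2\mu^\beta(p),\label{Hsol}\\
|\sigma_c|\le\sigma_0,\qquad
|\sigma_c-\sigma_\infty|\le A_2(1+|p|^n+|q|^m)/c^k .\label{Hker}
\end{gather}
Assume also that, for $|h|<1$,
\begin{equation}\label{Hdata}
\|f_{0,c}-f_0\|\le A_1/c^k,\qquad
\|f_0(\cdot+h,\cdot)-f_0\|+\|f_0(\cdot,\cdot+h)-f_0\|\le A_3|h| .
\end{equation}
Then
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|f_c(t)-f(t)\|\le A\,c^{-k}e^{A\sqrt{\log c}},\qquad c\ge1 .
\end{equation}
In particular, the left side is at most $A(\delta,T)/c^{k-\delta}$ for every
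$\delta\in(0,k)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:lim} contains \cite[Theorem 2.2]{S}. That theorem assumes in
addition that the solutions have Gaussian decay in $x$ and that
$v_\infty\sigma_\infty$ is Lipschitz in $p$.
\end{remark}

\begin{remark}
Theorem \ref{thm:ex} is \cite[Theorem 2.1]{S}, with two misprints corrected. The
range of $\gamma$ is printed there as $0\le\gamma<-3$, and the proof uses
$\gamma<N$. The coefficient $a$ in \eqref{cut} appears there as $a\alpha$, but the
proof omits the factor $\alpha$ from the exponent in \eqref{Wid} below. Once it is
restored, that proof needs the coefficient to be less than one; see also Remark
\ref{rem:a}. (The $x$ in the cut-off of \cite{S} is our $x-t\hat p$.)

The cut-off is compatible with Theorem \ref{thm:lim}. Indeed, Lemma \ref{lem:cm}
gives $1-\mathbf 1_{\B_c}\le T^2|z|^4/(4Bc^2)$ for $t\le T$. Hence
$\sigma_c\mathbf 1_{\B_c}$ satisfies a bound of the form \eqref{Hker} whenever
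$\sigma_c$ does.
\end{remark}

\begin{remark}
The difficulty in Theorem \ref{thm:lim} is that the two equations evaluate their
solutions at slightly different points. In \cite{S}, two Gronwall arguments first
give H\"older estimates for translations of $f$ in $x$ and $p$. The difference of
the collision operators is then split into eleven terms, which are bounded using
estimates from \cite{C} and the Jacobian of \cite{GS91}. A third Gronwall argument
concludes.

We instead use a distance which such displacements change by at most a constant
factor (Lemma \ref{lem:avg}). One product rule and one Gronwall argument then
suffice. This also handles the dependence of the displacements on $(p,q,\omega)$,
which a bound on constant translations does not control directly.
\end{remark}

\begin{remark}
Averaging a distance over small translations is the idea behind Kruzhkov's doubling
of variables \cite{Kr} and Kuznetsov's error estimates \cite{Ku} for conservation
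laws. Our contribution is to do this along the Galilean symmetries of \eqref{NB},
with an exponential weight, so that the estimate closes by itself. The Galilean
covariance of $\Q_\infty$ and the truncation at momenta of size $\sqrt{\log c}$
were both used in \cite{C}. Section \ref{sec:ex} follows \cite{IS,S}, except that a
standard modification of the fixed point map replaces the iteration of \cite{KS}.
\end{remark}

Section \ref{sec:alg} collects elementary estimates. Theorem \ref{thm:ex} is proved
in Section \ref{sec:ex}. Theorem \ref{thm:lim} is proved in Section \ref{sec:lim},
which relies only on Lemmas \ref{lem:kin} and \ref{lem:max}.

\section{Algebraic Estimates uniform in $c$}\label{sec:alg}

Estimates of the following kind appear in \cite{C,S}. By scaling, they reduce to
statements about a neighborhood of $z=0$ at $c=1$.

\begin{lemma}\label{lem:kin}
There are $r_0\in(0,1]$ and $A_0$, depending only on $N$, such that in both
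representations
\begin{align}
|v_c-v_\infty|&\le A_0|z|^3/c^2 &&\text{for all }z,\label{kin1}\\
|\hat p-p|+|z'-\bar z'|&\le A_0|z|^3/c^2 &&\text{for }|z|\le c,\label{kin2}\\
\int_{|z|\le r_0c}\int_{\Sph}G(z')\,d\omega\,dz&\le A_0\int_{\R^{2N}}G(z)\,dz
&&\text{for all }G\ge0 .\label{kin3}
\end{align}
\end{lemma}

\begin{proof}
The quantities $v_c,v_\infty,\hat p,z',\bar z'$ are homogeneous of degree one in
$(c,z)$, so we may take $c=1$. For $|z|\le1$ we have, uniformly in $\omega$,
$$
p_0,\,q_0=1+O(|z|^2),\qquad E^2,\,s,\,\Gamma=4+O(|z|^2),\qquad
g=|p-q|\,(1+O(|z|^2)),
$$
the last because $p_0-q_0=(p-q)\cdot P/E$. Substituting in \eqref{GSrep} and
\eqref{CMrep} gives \eqref{kin1} and \eqref{kin2} for $|z|\le1$. For $|z|\ge1$,
\eqref{kin1} holds because $v_\infty\le2|z|$, while $4\le s\le\Gamma\le E^2$ gives
$v_1\le E^2/2\le2+|z|^2$.

We turn to \eqref{kin3}. In \eqref{GSrep}, $z'$ is smooth in $(z,\omega)$. By
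\eqref{kin2}, its $z$-derivative at $z=0$ is the orthogonal map $z\mapsto\bar z'$.
On a ball $|z|\le r_0$ independent of $\omega$, the derivative stays within $1/2$
of this map. So $z\mapsto z'$ is injective there, with Jacobian at least $4^{-N}$
in absolute value, and \eqref{kin3} follows.

For \eqref{CMrep}, let $\Psi(P,\ell)$ be the pair obtained from $(\ell,-\ell)$ by
the Lorentz boost which gives it total momentum $P$. Explicitly,
$$
\Psi(P,\ell)=\Big(\frac P2+\ell^*,\frac P2-\ell^*\Big),\qquad
\ell^*=\ell+\frac{(P\cdot\ell)P}{\sqrt s\,(E+\sqrt s)},
$$
with $s=4+4|\ell|^2$ and $E^2=s+|P|^2$. If $z=\Psi(P,\ell)$, then $g=2|\ell|$ by
Lorentz invariance, so $z'=\Psi(P,|\ell|\omega)$. The derivative of $\Psi$ at the
origin is invertible. For small $r$, therefore, $\Psi$ maps $\{|P|<r,\ |\ell|<r\}$
diffeomorphically onto a neighborhood of $0$, with Jacobian bounded above and
below. In these coordinates \eqref{kin3} follows from
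$\int_{|\ell|<r}\int_{\Sph}\phi(|\ell|\omega)\,d\omega\,d\ell
=|\Sph|\int_{|\ell|<r}\phi(\ell)\,d\ell$.
\end{proof}

Next we bound the Maxwellians. Put
$$
M(p)=J^\beta(p)+\sup_{|h|\le1}\mu^\beta(p+h),\qquad w(p)=e^{-\beta|p|/8}.
$$

\begin{lemma}\label{lem:max}
We have $M\le Aw$. If $1\le R\le c$ and $|p|\ge R$, then
$M(p)\le Ae^{-\beta R^2/8}w(p)$, with $A$ independent of $R$.
\end{lemma}

\begin{proof}
Since $\sqrt r\,e^rK_2(r)\to\sqrt{\pi/2}$ as $r\to\infty$, we have
$J(p)\le Ae^{c^2-cp_0}$. Also, for $|h|\le1$,
$$
cp_0-c^2=\frac{c|p|^2}{c+p_0}\ge\frac13|p|\min\{|p|,c\},\qquad
\frac{|p+h|^2}2\ge\frac{|p|^2}4-\frac12 .
$$
So $M\le A$ everywhere, and $M(p)\le Ae^{-\beta R|p|/4}\le Ae^{-\beta R^2/8}w(p)$
for $|p|\ge R$. Taking $R=1$ gives the first assertion.
\end{proof}

The last lemma concerns only the solutions of Theorem \ref{thm:ex}.

\begin{lemma}\label{lem:cm}
In the representation \eqref{CMrep}, for $0\le\gamma<N$,
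$$
v_c\le\frac12|\hat p-\hat q|,\qquad
\sup_p\int_{\R^N}(1+g^{-\gamma})\,w(q)\,dq\le A,\qquad
\kappa\ge-\frac{|z|^4}{4c^2}.
$$
\end{lemma}

\begin{proof}
Let $X=|p|^2|q|^2-(p\cdot q)^2\ge0$. The first bound follows from
$$
\tfrac14g^2s=(p_0q_0-p\cdot q)^2-c^4=|q_0p-p_0q|^2-X .
$$
For the second, as in \cite{GS},
$$
p_0q_0\,g^2\ge(p_0q_0)^2-(p\cdot q+c^2)^2=c^2|p-q|^2+X .
$$
Since $p_0q_0/c^2\le(1+|q|)^2(1+|p-q|)$, this gives
$g^{-\gamma}\le A(1+|q|)^\gamma(1+|p-q|^{-\gamma})$, which suffices. Finally,
$e(p)=cp_0-c^2$ satisfies $0\le e(p)\le|p|^2/2$ and
$c^3/p_0=c^2-e(p)+e(p)^2/(cp_0)$. By \eqref{cons},
$$
\kappa\ge-\frac{e(p')^2+e(q')^2}{c^2}\ge-\frac{(e(p)+e(q))^2}{c^2}
\ge-\frac{|z|^4}{4c^2}.\qedhere
$$
\end{proof}

\section{Global Existence for all $c\ge1$}\label{sec:ex}

Write $\Q_c=\Q_+-\Q_-$ for the gain and loss terms, and let
$W(t,x,p)=\rho_c(x-t\hat p,p)$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
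In the expansion
$$
\frac{p_0}c|x-t\hat p|^2=\frac{p_0}c|x|^2-2t\,x\cdot p+ct^2p_0-\frac{c^3t^2}{p_0},
$$
every term but the last is a collision invariant. Hence, at fixed $(t,x)$,
\begin{equation}\label{Wid}
W(p')W(q')=W(p)W(q)\,e^{-\alpha t^2\kappa}.
\end{equation}
On $\B_c$, both $W(p')W(q')$ and $W(p)W(q)$ are therefore at most
$AW(p)w(q)e^{-(1-a)\alpha|x-t\hat q|^2}$. By Lemma \ref{lem:cm},
$\Q_\pm(W,W)^\#\le\nu\rho_c$, where
$$
\nu(t,x,p)=A\int_{\R^N}|\hat p-\hat q|\,
e^{-(1-a)\alpha|x+t(\hat p-\hat q)|^2}(1+g^{-\gamma})\,w(q)\,dq .
$$
We have $|\hat p-\hat q|\le2c$, and
$\int_\R|u|e^{-\lambda|x+tu|^2}dt\le\sqrt{\pi/\lambda}$ for $u\in\R^N$ and
$\lambda>0$. So the same lemma gives $\nu\le Ac$ and $\int_0^\infty\nu\,dt\le A_*$,
with $A_*$ independent of $c$.

Define a map $\Phi$ by
$$
(\Phi F)^\#(t)=f_{0,c}+\int_0^t\big[\Q_+(|F|,|F|)-\Q_-(F,|F|)\big]^\#d\tau .
$$
On the ball $\|F^\#\|_c\le2b$ we have $\|(\Phi F)^\#\|_c\le b+8A_*b^2$, and $\Phi$
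has Lipschitz constant at most $8A_*b$. For $b\le b_0=1/(16A_*)$ it thus has a fixed
point $f_c$ in this ball. For each $(x,p)$, the function $\phi=f_c^\#(\cdot,x,p)$
satisfies $\phi(0)\ge0$ and $\dot\phi+L\phi\ge0$, where $L\in L^1(0,\infty)$ is the
loss frequency of $|f_c|$. Hence $f_c\ge0$, and $f_c$ solves \eqref{mild}.

For two solutions of finite norm, let $\psi(t)$ be the supremum over
$[0,t]\times\R^{2N}$ of their absolute difference divided by $W$. Since
$\nu\le Ac$, we have $\psi(t)\le C\int_0^t\psi$, with $C$ depending on $c$ and the
two norms. So $\psi=0$.
\end{proof}

\begin{remark}\label{rem:a}
The theorem fails for $a>1$. Take $\sigma_c=\mathbf 1_{\B_c}$ and
$f_{0,c}=b\rho_c$ with $b>0$, and suppose $0\le f_c\le AW$. The loss estimate does
not use the cut-off, so $f_c\ge W/A$. Then \eqref{mild} shows that
$\rho_c^{-1}\int_0^\infty\Q_+(W,W)^\#dt$ is bounded. By \eqref{Wid}, this is the
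integral in $(t,q,\omega)$ of
$v_c\mathbf 1_{\B_c}J^\beta(q)e^{-\alpha(Y+t^2\kappa)}$, where
$Y=q_0|x+t(\hat p-\hat q)|^2/c$. Choose a collision with $p_0=q_0$ and
$p_0'\ne q_0'$, so that $\kappa<0$. Then choose $x$ so that $Y<-t^2\kappa<aY$ at
$t=1$. These inequalities persist for nearby $(t,q,\omega)$. Dilating $(t,x)$ now
makes the integral arbitrarily large, a contradiction.
\end{remark}

\section{The Newtonian Limit as $c\to\infty$}\label{sec:lim}

We assume the hypotheses of Theorem \ref{thm:lim}, and constants may now depend on
$T$. Set
$$
R=4\sqrt{(\log c)/\beta},\qquad \eta=A_0(2R)^3/c^2 .
$$
By \eqref{Hsol} and Lemma \ref{lem:max}, $\|f_c(t)\|+\|f(t)\|\le A$. It is therefore
enough to consider $c$ so large that $1\le R\le r_0c/2$ and $\eta\le1$. Then Lemmas
\ref{lem:kin} and \ref{lem:max} give
\begin{align}
|\hat p-p|+|z'-\bar z'|&\le\eta &&\text{for }|p|,|q|\le R,\label{close}\\
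M(p)&\le Ac^{-2}w(p) &&\text{for }|p|>R .\label{tail}
\end{align}

For $\xi=(y,h)\in\R^{2N}$ consider the Galilean transform
$$
f^\xi(t,x,p)=f(t,x+y+th,p+h).
$$
Adding $h$ to $p$ and $q$ adds $h$ to $\bar p'$ and $\bar q'$ and leaves
$v_\infty\sigma_\infty$ unchanged. So
$\Q_\infty(f^\xi,f^\xi)=\Q_\infty(f,f)^\xi$. Since also
$(f^\xi)^\#(t,x,p)=f^\#(t,x+y,p+h)$, each $f^\xi$ is a mild solution of \eqref{NB}.

Let $\langle\,\cdot\,\rangle$ denote the average in $\xi$ against the probability
density proportional to $e^{-|\xi|/\eta}$, so that $\langle|\xi|\rangle=2N\eta$. The
distance that we will estimate is
$$
D(t)=\int_{\R^N}d(t,p)\,dp,\qquad
d(t,p)=\big\langle\,|f_c(t,\cdot,p)-f^\xi(t,\cdot,p)|_\infty\big\rangle .
$$
It is bounded, and it is measurable by Tonelli's theorem. The next lemma says that
it absorbs displacements of size $\eta$, and yet controls the true distance.

\begin{lemma}\label{lem:avg}
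Let $0\le t\le T$. If $p,\bar p,u\in\R^N$ satisfy $|\bar p-p|\le\eta$ and
$|u|\le T\eta$, then
\begin{equation}\label{shift}
\big\langle\,|f_c(t,\cdot,p)-f^\xi(t,\cdot+u,\bar p)|_\infty\big\rangle
\le e^{2T+1}d(t,p).
\end{equation}
Furthermore,
\begin{equation}\label{unavg}
\|f_c(t)-f(t)\|\le(1+2\cdot4^N)\,D(t).
\end{equation}
\end{lemma}

\begin{proof}
We have $f^\xi(t,x+u,\bar p)=f^{\xi+\zeta}(t,x,p)$ with
$\zeta=(u-t(\bar p-p),\,\bar p-p)$. Translation by $\zeta$ changes the density by a
factor of at most $e^{|\zeta|/\eta}\le e^{2T+1}$. This proves \eqref{shift}.

Now put $\Delta(\xi)=\|f_c(t)-f^\xi(t)\|$. At a fixed time a Galilean transform is a
translation in $(x,p)$, so it preserves the norm. Thus
$$
\Delta(0)\le\Delta(\xi/2)+\|f^{\xi/2}(t)-f(t)\|
=\Delta(\xi/2)+\|f^{\xi}(t)-f^{\xi/2}(t)\|
\le2\Delta(\xi/2)+\Delta(\xi).
$$
The density of $\xi/2$ is at most $4^N$ times that of $\xi$. Averaging gives
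\eqref{unavg}.
\end{proof}

We can now compare the collision terms directly. Abbreviate $\Q_c=\Q_c(f_c,f_c)$ and
$\Q^\xi=\Q_\infty(f^\xi,f^\xi)$.

\begin{lemma}\label{lem:Q}
Let $0\le\tau\le T$, and let $|u(p)|\le T\eta$ for $|p|\le R$. Then
$$
\Big\langle\mathbf 1_{|\xi|\le1}\int_{|p|\le R}
|\Q_c(\tau,\cdot,p)-\Q^\xi(\tau,\cdot+u(p),p)|_\infty\,dp\Big\rangle
\le AR\,D(\tau)+Ac^{-k}.
$$
\end{lemma}

\begin{proof}
Fix $|\xi|\le1$. For the given $p$ and any $\ell\in\R^N$, write
$F(\ell)=f_c(\tau,\cdot,\ell)$ and $\bar F(\ell)=f^\xi(\tau,\cdot+u(p),\ell)$. The two
operators involve the four products
$$
F(p')F(q'),\qquad F(p)F(q),\qquad \bar F(\bar p')\bar F(\bar q'),\qquad
\bar F(p)\bar F(q).
$$
By \eqref{cons}, $J(p')J(q')=J(p)J(q)$ and
$\mu(\bar p'+h)\mu(\bar q'+h)=\mu(p+h)\mu(q+h)$. So each product is bounded by
$b_2^2M(p)M(q)$. From \eqref{Hker} and \eqref{kin1} we get
$|\sigma_\infty|\le\sigma_0$ and
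$$
|v_c\sigma_c-v_\infty\sigma_\infty|\le Ac^{-k}(1+|z|)^{m+n+3}.
$$
As $M\le Aw$, replacing $v_c\sigma_c$ by $v_\infty\sigma_\infty$ in $\Q_c$ changes the
$p$-integral by at most $Ac^{-k}$. By \eqref{tail}, then discarding $|q|>R$ from both
operators changes it by at most $Ac^{-2}$.

What remains are integrals over $|p|,|q|\le R$ with one common kernel, which is
bounded by $2\sigma_0R$. On this region \eqref{close} gives $w(\bar p')\le Aw(p')$,
so that
$$
|F(p')F(q')-\bar F(\bar p')\bar F(\bar q')|_\infty
\le Aw(q')\,|F(p')-\bar F(\bar p')|_\infty
+Aw(p')\,|F(q')-\bar F(\bar q')|_\infty .
$$
Keep $(p,q,\omega)$ fixed and average the right side over all $\xi$. By
\eqref{close} and \eqref{shift}, the result is at most $AG(z')$, where
$$
G(z)=d(\tau,p)\,w(q)+w(p)\,d(\tau,q).
$$
The same inequality without primes bounds the difference of the loss terms by
$AG(z)$. Since $|z|\le2R\le r_0c$, we may apply \eqref{kin3}. The total is at most
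$$
AR\int_{|z|\le r_0c}\int_{\Sph}\big(G(z')+G(z)\big)\,d\omega\,dz
\le AR\int_{\R^{2N}}G(z)\,dz\le AR\,D(\tau).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
A long translation is a composition of short ones, so \eqref{Hdata} gives
$\|f^\xi(0)-f_0\|\le A_3(|y|+|h|)$ for all $\xi$. Hence $D(0)\le A(c^{-k}+\eta)$.

Fix $t\le T$. The region $|\xi|>1$ contributes at most
$A\langle|\xi|\rangle\le A\eta$ to $D(t)$. By \eqref{tail}, the region $|\xi|\le1$,
$|p|>R$ contributes at most $Ac^{-2}$. For $|\xi|\le1$ and $|p|\le R$, subtract the
mild formulas for $f_c(t,x,p)$ and $f^\xi(t,x,p)$. With
$u_\tau=(t-\tau)(\hat p-p)$, this gives
\begin{multline*}
|f_c(t,\cdot,p)-f^\xi(t,\cdot,p)|_\infty
\le|f_c(0,\cdot,p)-f^\xi(0,\cdot+u_0,p)|_\infty\\
+\int_0^t|\Q_c(\tau,\cdot,p)-\Q^\xi(\tau,\cdot+u_\tau,p)|_\infty\,d\tau .
\end{multline*}
By \eqref{close}, $|u_\tau|\le T\eta$. We integrate over this region, applying
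\eqref{shift} to the first term and Lemma \ref{lem:Q} to the second. Altogether,
$$
D(t)\le A(c^{-k}+\eta)+AR\int_0^tD(\tau)\,d\tau .
$$
By \eqref{unavg} and Gronwall's inequality,
$$
\|f_c(t)-f(t)\|\le AD(t)\le A\,(c^{-k}+R^3c^{-2})\,e^{ART}.
$$
Since $k\le2$ and $R=4\sqrt{(\log c)/\beta}$, this proves \eqref{rate}. The last
assertion of the theorem follows from
$A\sqrt{\log c}\le\delta\log c+A^2/(4\delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} S. Calogero, \emph{The Newtonian limit of the relativistic Boltzmann
equation}, J. Math. Phys. 45 (2004), 4042--4052.

\bibitem{COWX} C. Cao, J. Ouyang, Y. Wang and C. Xiao, \emph{The global
well-posedness and Newtonian limit for the relativistic Boltzmann equation in a
periodic box}, arXiv:2401.17634.

\bibitem{dG} S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert,
\emph{Relativistic Kinetic Theory}, North-Holland, Amsterdam, 1980.

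\bibitem{G} R. T. Glassey, \emph{Global solutions to the Cauchy problem for the
relativistic Boltzmann equation with near-vacuum data}, Comm. Math. Phys. 264
(2006), 705--724.

\bibitem{GS91} R. T. Glassey and W. A. Strauss, \emph{On the derivatives of the
collision map of relativistic particles}, Transport Theory Statist. Phys. 20
(1991), 55--68.

\bibitem{GS} R. T. Glassey and W. A. Strauss, \emph{Asymptotic stability of the
relativistic Maxwellian}, Publ. Res. Inst. Math. Sci. 29 (1993), 301--347.

\bibitem{HLPZ} X. Hu, S. Liu, H. Peng and Y. Zhou, \emph{Relativistic collision
geometry and global near-vacuum solutions at critical transverse regularity},
arXiv:2610.40322.

\bibitem{IS} R. Illner and M. Shinbrot, \emph{The Boltzmann equation: global
existence for a rare gas in an infinite vacuum}, Comm. Math. Phys. 95 (1984),
217--226.

\bibitem{KS} S. Kaniel and M. Shinbrot, \emph{The Boltzmann equation. I.
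Uniqueness and local existence}, Comm. Math. Phys. 58 (1978), 65--84.

\bibitem{Kr} S. N. Kruzhkov, \emph{First order quasilinear equations in several
independent variables}, Math. USSR-Sb. 10 (1970), 217--243.

\bibitem{Ku} N. N. Kuznetsov, \emph{Accuracy of some approximate methods for
computing the weak solutions of a first-order quasi-linear equation}, USSR Comput.
Math. Math. Phys. 16 (1976), no.~6, 105--119.

\bibitem{S} R. M. Strain, \emph{Global Newtonian limit for the relativistic
Boltzmann equation near vacuum}, SIAM J. Math. Anal. 42 (2010), 1568--1601. Our
comments refer to the text of arXiv:1004.5407.

\end{thebibliography}

\end{document}
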